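# JUMPING RATIONAL CURVES AND A CHAIN OF LINES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $E$ be a reflexive sheaf of rank $r$ on $\mathbb P^n$ satisfying Ran's conditions AB and T, and suppose $r\mid dc_1(E)$. We give a short proof of Ran's theorem on the degree of the divisor of rational curves of degree $d$ on which $E$ is unbalanced. A single chain of $d$ lines shows that $E$ can be twisted so that reducible curves contribute no cohomology. Riemann–Roch on a surface then gives the degree in closed form. We also recover Ran's expression for the degree, with three necessary corrections.

## INTRODUCTION

Consider a reflexive sheaf $E$ of rank $r$ on complex projective space $\mathbb P^n$, $n\ge2$. Along a map from $\mathbb P^1$ that avoids its singularities, $E$ splits into line bundles, and it is called *balanced* there if these all have the same degree. When this holds for the general rational curve of degree $d$, the exceptions form a divisor, whose members are the *jumping* curves. For lines and semistable bundles with $r=2$, $c_1=0$, Barth [B] showed that the divisor has degree $c_2$.

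Ran [R1, Theorem 3.1] extended this to all $r$ and $d$ with $r\mid dc_1(E)$, under two conditions, AB and T, on the restriction of $E$ to lines. He counts the jumping curves in the one-parameter family cut out by incidence to general linear spaces. His proof, the only one we know in this generality, first studies the Chow variety in codimension 1. It then determines how $E$ splits on general irreducible and reducible curves of every degree. Finally it applies Riemann–Roch to a twist of $E$ and subtracts a cohomological contribution from the reducible fibres. The answer involves the canonical class of the family and the self-intersections of its sections, computed in earlier papers.

Our aim is a shorter proof under the same hypotheses. Call a curve *good* if some twist of $E$ on it has no cohomology. This is an open condition, and a chain of $d$ lines lies in all the boundary divisors at once. So one good chain replaces the whole analysis of splitting types. It also lets us twist $E$ so that there is nothing to subtract at the reducible fibres. Riemann–Roch then factors, and can be evaluated from degrees on fibre components alone.

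The result is Theorem 3.1, which gives both a closed formula and Ran's form of the answer. **The formula printed in [R1] is not correct as it stands:** for the tangent bundle of $\mathbb P^2$ it gives $-9$ jumping conics. We compute the same number in the same generality, and Remark 3.4 lists the corrections. All references to [R1] are to the arXiv text.

Several ideas are borrowed. The use of Riemann–Roch, and of condition T to attach one line at a time, are Ran's [R1]. Cohomological tests for balancedness on nodal curves appear in [R2, Sect. 5] and, for chains, in [BP]. Van der Geer and Kouvidakis [GK] use the discriminant and twists by fibre components to find effective divisors containing the Maroni locus; here the good chain shows that such a twist leaves no excess. The intersection computation in Sect. 3 is of a kind found in [P] and [dJS]. Jumping conics of rank-2 bundles on $\mathbb P^2$ are treated in [M] and [V], and related divisor classes for homogeneous bundles in [CHS] and [CS].

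Sect. 1 constructs the family by standard arguments with stable maps, in which $E$ plays no part. Sect. 2 builds the chain, and Sect. 3 does the count. No result of [R1] is used in the proof.

## 1. FAMILIES OF RATIONAL CURVES

We use two standard theorems.

*Stable maps* ([Ko, 1.3], see also [FP]). The stack $\mathcal M_d$ of unpointed genus-0 stable maps of degree $d$ to $\mathbb P^n$ is smooth and proper, of dimension $(n+1)d+n-3$. Nodes can be smoothed independently: near any map there are local coordinates $u_1,u_2,\dots$ in which the universal curve has equation $xy=u_j$ at the $j$-th node.

*Kleiman's theorem* [Kl]. Let a connected group act transitively on a variety $P$, and let $Y,Z$ be varieties mapping to $P$. For a general translate $\gamma Y$, the scheme $\gamma Y\times_PZ$ is empty or of pure dimension $\dim Y+\dim Z-\dim P$. It is smooth if $Y$ and $Z$ are. We apply this to stacks through étale covers.

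For $d=d_1+d_2$ with $d_1,d_2\ge1$, the *boundary divisor* $\Delta_{d_1,d_2}\subset\mathcal M_d$ is the closure of the locus of maps with two components, of degrees $d_1$ and $d_2$. Both $\mathcal M_d$ and $\Delta_{d_1,d_2}$ are irreducible, since each is dominated by an open subset of a vector space. For the first, take $(n+1)$-tuples of binary forms of degree $d$. For the second, take pairs of tuples, of degrees $d_1$ and $d_2$, which agree at $(1,0)$.

Let $A_1,\dots,A_k\subset\mathbb P^n$ be general linear spaces of codimensions $a_1,\dots,a_k\geq 1$, and let $\mathcal C^k$ be the $k$-th fibre power of the universal curve over $\mathcal M_d$. Write $B_d(a_\bullet)\subset\mathcal C^k$ for the locus where the $i$-th point maps into $A_i$ for every $i$. By Kleiman's theorem for $(\mathbb P^n)^k$, it is empty or of pure dimension
$$(n+1)d+n-3-\sum(a_i-1).\tag{1.1}$$
Let $N_d(a_\bullet)$ be its number of points if (1.1) is zero, and $0$ otherwise. These are the numbers computed in [KM].

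From now on assume that $2\le a_i\le n$ and that (1.1) equals 1. Put $B=B_d(a_\bullet)$, which need not be connected. Let $\pi:X\to B$ be the universal curve, with its sections $s_1,\dots,s_k$ and its map $f:X\to\mathbb P^n$. Put $L=f^*\mathcal O(1)$, and $a_I=(a_i)_{i\in I}$ for $I\subseteq\{1,\dots,k\}$.

**Proposition 1.1.** *Fix a proper closed subset $S\subset\mathcal M_d$ containing no boundary divisor. For general $A_1,\dots,A_k$ the following hold.*

*(i) Only finitely many fibres of $\pi$ belong to $S$, and these are irreducible.*

*(ii) $B$ and $X$ are smooth and projective, and each singular fibre is a pair of $(-1)$-curves meeting transversely once. The family is that of [R1]: it is the normalization of the incidence curve over the Chow variety and of its tautological family.*

*(iii) $L^2=N_d(2,a_\bullet)$. The number of reducible fibres having a component of degree $d_1$ that meets exactly the $s_i$ with $i\in I$ is*
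$$\delta(d_1,I)=\sum_{\substack{n_1+n_2=n\\ n_1,n_2\ge1}}N_{d_1}(a_I,n_1)\,N_{d-d_1}(a_{I^c},n_2).\tag{1.2}$$

*Proof.* By Kleiman's theorem, $B$ meets a fixed divisor of $\mathcal C^k$ in a finite set and misses a fixed closed subset of codimension 2. Since $\mathcal C^k$ is flat over $\mathcal M_d$, this gives (i).

For the same reason no fibre has two nodes, and no $s_i$ passes through a node. Away from those loci $\mathcal C^k$ and its boundary are smooth, so $B$ is smooth and transverse to the boundary. Thus at a node $u_1$ is a local parameter on $B$, and $X$ is smooth.

If a fibre were not mapped birationally onto its image, that image would also come from a stable map of degree $d'<d$. But $B_{d'}(a_\bullet)$ is empty by (1.1). A stable map with at most two components contracts neither, so the fibres have no automorphisms and $B$ is an ordinary curve.

By properness, $B$ maps onto the locus of tuples $(Z,P_1,\dots,P_k)$ with $Z$ a limit of rational curves in the Chow variety and $P_i\in Z\cap A_i$. This map is injective outside the finite set where $Z$ is reducible or some $P_i$ is singular on $Z$. Also $X\to B\times\mathbb P^n$ is finite and birational onto the tautological family. Both maps are therefore normalizations, which proves (ii).

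The first claim of (iii) is the definition of $N_d(2,a_\bullet)$. For the second, let $Y_1,Y_2$ be the universal curves over $B_{d_1}(a_I)$ and $B_{d-d_1}(a_{I^c})$. Gluing identifies the points of $Y_1\times_{\mathbb P^n}Y_2$ with the fibres to be counted. If both $Y_j$ are nonempty, their dimensions $n_1,n_2$ add up to $n$ by (1.1). Translating the $A_i$, $i\in I$, together translates $Y_1$, so the fibre product is finite and reduced by Kleiman's theorem. By Bézout's theorem its cardinality is the product of the degrees of $Y_1$ and $Y_2$, which is (1.2). ∎

## 2. NON-JUMPING RATIONAL CURVES

Let $E$ be reflexive of rank $r$ on $\mathbb P^n$, with $c_1(E)=a$ and $c_2(E)=b$. It is locally free outside a closed set $\Sigma$ of codimension at least 3 [OSS, II.1.1]. We assume Ran's two conditions. Semistability will not be needed.

**Condition AB.** *For a general line $\ell$ we have $E_\ell\simeq\mathcal O(m)^{v}\oplus\mathcal O(m-1)^{r-v}$, for some $m$ and some $v\ge1$.*

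Write $V_\ell(p)$ for the fibre of $\mathcal O(m)^v$ at $p\in\ell$, a subspace of the fibre $E|_p$.

**Condition T.** *For $p$ in a dense open set $U$, any subspace $W\subseteq E|_p$, and a general line $\ell$ through $p$, the map $V_\ell(p)\to E|_p/W$ is injective or surjective.*

We take $U$ so small that the general line through any of its points avoids $\Sigma$ and splits as in AB.

A *twist* of a bundle is its tensor product with any line bundle. A bundle on a curve is *acyclic* if $H^0=H^1=0$. A stable map $C\to\mathbb P^n$ is *good* if it avoids $\Sigma$ and the pullback $E_C$ has an acyclic twist. For $C=\mathbb P^1$ this says that $E_C$ is balanced. A *chain of lines* is a nodal chain of $\mathbb P^1$'s, mapped to $\mathbb P^n$ with degree 1 on each. Recall that a line bundle on a nodal curve of genus 0 is determined by its degrees on the components.

**Lemma 2.1.** *For every $j\ge1$ there are a chain $\Gamma$ of $j$ lines avoiding $\Sigma$, a smooth point $q$ of $\Gamma$ lying on the last line and over $U$, and a twist $G$ of $E_\Gamma$, such that*
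$$H^1(G)=0=H^0(G(-q)).$$

*Proof.* For $j=1$ take $G=E_\ell(-m)$ on a general line.

Given $(\Gamma,q,G)$, evaluation at $q$ identifies $H^0(G)$ with a subspace $W\subseteq E|_q$. Attach a general line $\ell$ at $q$, and let $G_i$ be the twist on $\Gamma\cup\ell$ which is $G$ on $\Gamma$ and $E_\ell(i-m)$ on $\ell$. Since $H^1(G)=0$, the Mayer–Vietoris sequence becomes
$$0\to H^0(G_i)\to H^0(E_\ell(i-m))\to E|_q/W\to H^1(G_i)\to H^1(E_\ell(i-m)).$$
By AB it gives $H^0(G_{-1})=0$ and $H^1(G_1)=0$. By T it gives $H^1(G_0)=0$ or $H^0(G_0)=0$.

For a general point $q'\in\ell$ we have $G_i(-q')\simeq G_{i-1}$. So $(\Gamma\cup\ell,q',G_0)$ has the required property in the first case, and $(\Gamma\cup\ell,q',G_1)$ in the second. ∎

**Proposition 2.2.** *If $r\mid ad$, the maps that are not good form a proper closed subset $S\subset\mathcal M_d$ containing no boundary divisor.*

*Proof.* A line bundle on a nodal curve comes from a divisor supported at smooth points. These points extend to sections over an étale neighbourhood in $\mathcal M_d$. By semicontinuity, goodness is therefore open.

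Take $(\Gamma,q,G)$ as in Lemma 2.1 with $j=d$. Then
$$\chi(G)\ge0\ge\chi(G(-q))=\chi(G)-r,\qquad \chi(G)\equiv ad\equiv0\pmod r.$$
So $\chi(G)$ is $0$ or $r$, and accordingly $G$ or $G(-q)$ is acyclic. Thus $\Gamma$ is good. It lies in every $\Delta_{d_1,d_2}$, as one sees by smoothing all its nodes except the $d_1$-th. ∎

## 3. THE NUMBER OF JUMPING CURVES

Assume $r\mid ad$, and apply Proposition 1.1 to the set $S$ just found. Then all reducible fibres of $\pi$, and all but finitely many of the others, are good. Translating all the $A_i$ together translates the surface $f(X)$, so it misses $\Sigma$ by Kleiman's theorem. Hence $f^*E$ is a vector bundle with Chern classes $aL$ and $bL^2$.

Let $G$ be any twist of $f^*E$ of degree $-r$ on the fibres. Ran uses the twists
$$G_D=f^*E(-D),\qquad D=\sum t_is_i,\qquad \sum t_i=\frac{ad}r+1.$$
On all but finitely many fibres $G$ is $\mathcal O(-1)^r$. So $\pi_*G=0$, and $R^1\pi_*G$ has finite length, equal to $-\chi(G)$.

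Let $B^0\subseteq B$ be the locus of irreducible fibres. As in [R1], the *weighted number of jumping curves* meeting $A_1,\dots,A_k$ is the degree of the Fitting scheme of $R^1\pi_*G$ on $B^0$, that is,
$$J_{d,E}(a_\bullet)=\operatorname{length}\,(R^1\pi_*G)|_{B^0}.$$
It does not depend on $G$, because over $B^0$ two choices differ by a line bundle from the base.

Let $\rho(j)\in\{0,\dots,r-1\}$ be the remainder of $aj$ modulo $r$. The following further notation is needed only for Ran's form of the answer. Put $1-g=\chi(\mathcal O_B)$, $m_1=-s_1^2$ and $t_I=\sum_{i\in I}t_i$. Let $R_1$ be the sum of the fibre components that miss $s_1$, and set
$$h=\sum_{d_1=1}^{d-1}\sum_I\delta(d_1,I)\sum_{j\ge1}\max(0,\;rt_I-ad_1-jr).\tag{3.1}$$

**Theorem 3.1.** *Let $E$ satisfy AB and T, and let $r\mid ad$. Then*
$$J_{d,E}(a_\bullet)=\Big(b-\frac{r-1}{2r}a^2\Big)N_d(2,a_\bullet)-\frac1{4r}\sum_{d_1+d_2=d}\ \sum_I\rho(d_1)\rho(d_2)\,\delta(d_1,I).\tag{3.2}$$
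*Equivalently, for every $D$ as above,*
$$\begin{aligned}J_{d,E}(a_\bullet)={}&r(g-1)-\tfrac12\big((a^2-2b)L^2+rD^2\big)+aL\cdot(D-s_1)\\&+\tfrac12\Big[-r(2g-2-m_1)+aR_1\cdot L+2r\,s_1\cdot D-r\sum_{i\ge2}t_i\,R_1\cdot s_i\Big]-h.\end{aligned}\tag{3.3}$$

*Proof.* **Riemann–Roch.** Let $G$ be any twist of fibre degree $-r$. The discriminant $c_2-\frac{r-1}{2r}c_1^2$ is unchanged by twisting, so for $G$ it equals
$$\kappa=\Big(b-\frac{r-1}{2r}a^2\Big)L^2.$$
Write $x=c_1(G)/r$, $s=s_1$ and $K=K_X$. By adjunction, $\chi(\mathcal O_X)=\chi(\mathcal O_B)=-\frac12s\cdot(s+K)$. Hence Riemann–Roch on $X$ reads
$$\chi(G)=r\chi(\mathcal O_X)+\frac r2\,x\cdot(x-K)-\kappa=\frac r2\,(x+s)\cdot(x-s-K)-\kappa.$$
Both factors have degree 0 on a fibre.

Write each reducible fibre as $C\cup C'$, where $C$ misses $s$. Let $e,e'$ be the degrees of $G$ on $C,C'$, so that $e+e'=-r$. Then
$$(x+s)\cdot C=e/r,\qquad (x-s-K)\cdot C=e/r+1=-e'/r.$$
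The class $x+s+\sum(e/r)C$ has degree 0 on every fibre component. It therefore comes from $B$, and so it is orthogonal to $x-s-K$. This gives $(x+s)\cdot(x-s-K)=\sum ee'/r^2$, that is,
$$-\chi(G)=\kappa-\frac1{2r}\sum ee',\tag{3.4}$$
where the sum runs over the reducible fibres.

**Choice of twist.** The line bundle $\mathcal O_X(C)$ has degrees $(-1,1)$ on $C\cup C'$ and is trivial on the other fibres. Using its powers, we can make $G$ restrict to any prescribed twist of degree $-r$ on each reducible fibre. These fibres are good, so we may choose $G$ acyclic on all of them. Then $R^1\pi_*G$ is supported in $B^0$, and $J_{d,E}(a_\bullet)=-\chi(G)$.

Let $p$ be the node of $C\cup C'$, and let $d_1,d_2$ be the degrees of the components. The subsheaf $G_C(-p)\subset G_{C\cup C'}$ has no sections, so $e=\chi(G_C(-p))\le0$. Likewise $e'\le0$. Thus $-e'$ and $-e$ are nonnegative, have sum $r$, and are congruent to $ad_1$ and $ad_2$ modulo $r$. Consequently
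$$ee'=\rho(d_1)\rho(d_2),$$
both sides being zero when $r\mid ad_1$. Now (3.4) and Proposition 1.1(iii) give (3.2), in which each reducible fibre is counted twice.

**Ran's form.** It remains to rewrite the answer. Apply (3.4) to $G_D$, now writing $e,e'$ for its degrees, and subtract (3.2):
$$-\chi(G_D)-J_{d,E}(a_\bullet)=\sum\frac{\rho(d_1)\rho(d_2)-ee'}{2r}.$$
In each summand we may suppose $e\le e'$. Write $-e=wr+\sigma$ with $w\ge0$ and $0\le\sigma<r$. Then $e'=(w-1)r+\sigma$ and $\rho(d_1)\rho(d_2)=\sigma(r-\sigma)$, so the summand equals
$$w\sigma+r\binom w2=\sum_{j\ge1}\max(0,-e-jr).$$
The corresponding sum for $e'$ is zero. On a component of type $(d_1,I)$ the degree of $G_D$ is $ad_1-rt_I$. Therefore $J_{d,E}(a_\bullet)=-\chi(G_D)-h$.

Finally, $K+2s_1-R_1$ has degree 0 on every fibre component and degree $2g-2-m_1$ on $s_1$. So it is the pullback of a divisor of that degree on $B$. Substitute this, together with
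$$c_1(G_D)=aL-rD,\qquad \operatorname{ch}_2(G_D)=\tfrac12(a^2-2b)L^2-aL\cdot D+\tfrac r2D^2,$$
into $-\chi(G_D)=r(g-1)-\operatorname{ch}_2(G_D)+\frac12c_1(G_D)\cdot K$. The result is (3.3). ∎

**Example 3.2.** For $n=2$, let $N_d$ be the number of rational curves of degree $d$ through $3d-1$ general points. Then (3.2) becomes
$$J_{d,E}=\Big(b-\frac{r-1}{2r}a^2\Big)N_d-\frac1{4r}\sum_{d_1+d_2=d}\rho(d_1)\rho(d_2)\binom{3d-2}{3d_1-1}d_1d_2N_{d_1}N_{d_2}.$$
The tangent bundle has $a=b=3$, and it satisfies AB and T with $V_\ell(p)=T_p\ell$. From $N_3=12$ and $N_4=620$ we get
$$J_{4,T_{\mathbb P^2}}=465-405=60.$$
This can be checked independently. By the Euler sequence, a quartic jumps exactly when its parametrization has a linear syzygy. That means that projection from some point has degree 1, so that the quartic has a triple point. The classical number of quartics with a triple point through 10 general points is indeed 60. The value given in [R1, Example 3.2] is 7944.

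**Example 3.3.** If $r\mid a$, the sum in (3.2) vanishes; the case $r=2$, $a=0$, $d=1$ is Barth's formula. For plane conics and $r=2$ we get $b$ when $a=0$ and $b-1$ when $a=-1$, as in [M] and [V]. For $E=T_{\mathbb P^n}$ and $d=n$, the coefficient of $L^2$ is $(n+1)/2n$ and each reducible fibre contributes $-d_1d_2/2n$. This agrees with the class of the divisor of degenerate curves in [CHS].

**Remark 3.4.** Formula (3.3) differs from [R1, (3.15)] in three places. In each of the tests below, the true number of jumping curves is 0.

(a) The factor $r$ in front of $\sum t_iR_1\cdot s_i$ is missing there. Without it, $E=\mathcal O^2$ on plane conics with $D=s_2$ would give $1$.

(b) The term $aL\cdot(D-s_1)$ is absent there, because [R1, (3.11)] takes $L\cdot s_i=0$. That holds when $A_i$ is a point, but not in general. Without this term, $E=\mathcal O(1)$ on the lines meeting three lines in $\mathbb P^3$, with $D=2s_1$, would give $-1$.

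(c) The definition of $h$ in [R1, (3.14)] has other coefficients in place of $\delta(d_1,I)$. It also keeps only the term $j=1$ of (3.1), which is $h^1$ on the fibre rather than the length of $R^1\pi_*G_D$. Take $E=T_{\mathbb P^2}$, $d=2$ and $D=4s_1$. No smooth conic jumps, since they form a single orbit. Here $g=0$, $m_1=L^2=1$ and $R_1\cdot L=3$, so the terms of (3.3) other than $h$ add up to 12. Formula (3.1) gives $h=3(3+1)=12$, as it should. The terms with $j=1$ alone give 9, and the printed definition gives 21.

## REFERENCES

[B] W. Barth: 'Some properties of stable rank-2 vector bundles on $\mathbb P_n$', Math. Ann. 226 (1977), 125–150.

[BP] G. Bujokas, A. Patel: 'Invariants of a general branched cover of $\mathbb P^1$', arXiv:1504.03756.

[CHS] I. Coskun, J. Harris, J. Starr: 'The effective cone of the Kontsevich moduli space', Canad. Math. Bull. 51 (2008), 519–534.

[CS] I. Coskun, J. Starr: 'Divisors on the space of maps to Grassmannians', IMRN 2006.

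[dJS] A. J. de Jong, J. Starr: 'Divisor classes and the virtual canonical bundle for genus 0 maps', arXiv:math/0602642.

[FP] W. Fulton, R. Pandharipande: 'Notes on stable maps and quantum cohomology', Proc. Sympos. Pure Math. 62, Part 2 (1997), 45–96.

[GK] G. van der Geer, A. Kouvidakis: 'The cycle classes of divisorial Maroni loci', arXiv:1509.08598.

[Kl] S. Kleiman: 'The transversality of a general translate', Compositio Math. 28 (1974), 287–297.

[Ko] M. Kontsevich: 'Enumeration of rational curves via torus actions', in *The moduli space of curves*, Progr. Math. 129 (1995), 335–368.

[KM] M. Kontsevich, Yu. Manin: 'Gromov–Witten classes, quantum cohomology, and enumerative geometry', Comm. Math. Phys. 164 (1994), 525–562.

[M] M. Manaresi: 'On the jumping conics of a semistable rank two vector bundle on $\mathbb P^2$', Manuscripta Math. 69 (1990), 133–151.

[OSS] Ch. Okonek, M. Schneider, H. Spindler: *Vector bundles on complex projective spaces*, Birkhäuser 1980.

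[P] R. Pandharipande: 'Intersections of $\mathbb Q$-divisors on Kontsevich's moduli space $\overline M_{0,n}(\mathbb P^r,d)$ and enumerative geometry', Trans. Amer. Math. Soc. 351 (1999), 1481–1505.

[R1] Z. Ran: 'The degree of the divisor of jumping rational curves', arXiv:math/0002101.

[R2] Z. Ran: 'Normal bundles of rational curves in projective spaces', arXiv:math/0310054.

[V] A. Vitter: 'Restricting semistable bundles on the projective plane to conics', arXiv:math/0310076.
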